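\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FS}{\mathop{\rm FS}}
\newcommand{\Z}{\mathbb Z}

\title{Ramsey completeness of multiplicative semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a multiplicative semigroup of integers greater than one is
$r$-Ramsey complete if and only if, for any $r$ primes, it has an element
divisible by none of them. A set is $r$-Ramsey complete if, under every
coloring of it with $r$ colors, all large integers are sums of distinct
elements of one color. In particular, the products of powers of $r+1$
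pairwise coprime integers greater than one form an $r$-Ramsey complete
set. This proves a conjecture of Conlon, Fox and Pham, whose case $r=1$
is a theorem of Birch. The proof follows central intervals of subset sums
from one scale to the next. When one color can no longer extend its
interval, we show that another color supplies an overlapping interval
that reaches farther.
\end{abstract}

\section{Introduction}

For a set $A$ of positive integers, write $\FS(A)$ for the set of sums of
finite subsets of $A$, with the empty subset contributing zero. The set
$A$ is \emph{complete} if only finitely many positive integers lie outside
$\FS(A)$. Following Burr and Erd\H{o}s \cite{BE}, we call $A$
\emph{$r$-Ramsey complete} if, for every partition
$A=A_1\cup\dots\cup A_r$, only finitely many positive integers lie outside
$\FS(A_1)\cup\dots\cup\FS(A_r)$. We regard the partition as a coloring.
The color used to represent an integer may depend on that integer.

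Answering a question of Erd\H{o}s, Birch \cite{Birch} proved that
$\{p^iq^j:i,j\ge0\}$ is complete for coprime integers $p,q\ge2$.
Conlon, Fox and Pham conjectured the Ramsey version of this theorem:
the products of powers of $r+1$ pairwise coprime integers greater than one
should form an $r$-Ramsey complete set.\footnote{The conjecture was
presented in lectures on their paper \cite{CFP}. We quote it from
recollection and know of no printed source.}
We prove the conjecture as part of a classification of all multiplicative
semigroups. Say that a collection of primes \emph{covers} $A$ if every
element of $A$ other than $1$ is divisible by one of them.

\begin{theorem}\label{thm:main}
Let $r\ge1$, and let $A$ be a set of integers greater than one that is
closed under multiplication. Then $A$ is $r$-Ramsey complete if and only
if it cannot be covered by $r$ primes.

Suppose that this condition holds, and color all but finitely many
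elements of $A$ with $r$ colors. For each $K\ge1$ and all sufficiently
large $N$, the subset sums of a single color class contain every integer
in $[N,KN]$.
\end{theorem}

\begin{corollary}\label{cor:birch}
Let $p_1,\ldots,p_k\ge2$ be pairwise coprime integers, and let $r\ge2$.
The set
\[
 \{p_1^{e_1}\cdots p_k^{e_k}:e_1,\ldots,e_k\ge0\}
\]
is $r$-Ramsey complete if and only if $k\ge r+1$.
\end{corollary}

Burr and Erd\H{o}s \cite{BE} constructed a $2$-Ramsey complete set with
$O(\log^3x)$ elements up to $x$. Conlon, Fox and Pham
\cite[Theorem~1.1]{CFP} showed that the least possible order of the
counting function for $r$ colors is $r\log^2x$, using a random
construction for the upper bound. They also proved that complete
polynomial sequences are $r$-Ramsey complete for every $r$
\cite[Theorem~1.2]{CFP}. This includes the semigroup of $k$th powers,
for which they report an unpublished proof by Burr. Finitely generated
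semigroups are much sparser than polynomial sequences, and we know of no
earlier proof that any of them is $2$-Ramsey complete.
Theorem~\ref{thm:main} implies that, among $r$-Ramsey complete semigroups
of integers greater than one, the least possible order of the counting
function is $\log^{r+1}x$.

For one color, Birch's theorem has been generalized by Cassels
\cite{Cassels} and by Bergelson and Simmons \cite{BS}, and Fan \cite{Fan}
has recently sharpened their completeness criteria. The completeness
assertion for $r=1$ in Theorem~\ref{thm:main} follows from that work.
For $r\ge2$, a completeness criterion cannot simply be applied to a
well-chosen color class, because every infinite set has a $2$-coloring
in which neither class is complete. We need statements about finite sets.

Our starting point is the central-interval theorem of Geneson
\cite{Geneson}, which he used to solve Erd\H{o}s Problem~348. It concerns
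a complete nondecreasing sequence whose \emph{prefix slack}
$b_1+\dots+b_n-b_{n+1}$ tends to infinity. The subset sums of every long
prefix then fill their whole range except for a fixed margin at each end.
We use this theorem to obtain initial configurations, and we make its
conclusion the invariant of the rest of the proof. Thus we work with
finite monochromatic sets that represent all multiples of a \emph{step}
$g$ outside two end margins. Such a set can absorb further multiples of
$g$ of its color, with no change in the margin, for as long as there is
enough slack. When the slack runs out, the elements of that color at the
current scale have small total. We can then discard them and work with
one color fewer.

The main step is the replacement theorem (Theorem~\ref{thm:replace}),
which says that the remaining colors contain a new central interval that
begins before the old one ends. To prove it, we reduce the step to one by
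removing one generator at a time. At each removal, either the current
color supplies the required residues, or it is nearly absent from a
dilate of a smaller semigroup, to which induction applies. The difficulty
is to bound the margin, which grows at each of logarithmically many
removals. The initial configurations come from compactness, so the proof
gives no explicit threshold for $N$.

Section~\ref{sec:deduction} derives the positive part of
Theorem~\ref{thm:main} from two statements about central intervals.
Section~\ref{sec:obstructions} gives the obstructions and proves
Corollary~\ref{cor:birch}. The two statements are proved in
Sections~\ref{sec:seeds} and~\ref{sec:replace}.

\section{The semigroup classification}\label{sec:deduction}

Let $\tau(A)$ be the least number of primes that cover $A$, with
$\tau(A)=\infty$ if no finite collection does. Throughout the proofs,
$\Gamma$ is a finite nonempty set of integers greater than one,
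$P=\max\Gamma$, and $S$ is the set of all products of elements of
$\Gamma$, with repetition allowed and including the empty product $1$.
We call the elements of $\Gamma$ \emph{generators}. For a prime $q$, put
\[
 S_q=\{a\in S:q\nmid a\}.
\]
This set is generated by the elements of $\Gamma$ not divisible by $q$.
Adjoining $q$ to a cover of $S_q$ gives a cover of $S$, so
\begin{equation}\label{eq:tau}
 \tau(S_q)\ge\tau(S)-1.
\end{equation}

For a finite set $E$ of positive integers, let $\sigma(E)$ be its sum.
Given an integer $g\ge1$ and a real number $u\ge0$, we say that $E$ is
\emph{$(g,u)$-central} if
\[
 E\subseteq g\Z
 \qquad\text{and}\qquad
 g\Z\cap[u,\sigma(E)-u]\subseteq\FS(E).
\]
We call $g$ the \emph{step}, $u$ the \emph{margin}, and $\sigma(E)-2u$
the \emph{width}.

A \emph{partial $m$-coloring} of a set assigns one of $m$ colors to some
of its elements and leaves the others uncolored. We allow $m=0$.
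A \emph{monochromatic} set has no uncolored elements. Given $h\in S$,
we may \emph{rescale} a coloring by giving $b$ the color of $hb$.
If $E$ is $(g,u)$-central and monochromatic in the rescaled coloring,
then $hE=\{hb:b\in E\}$ is $(hg,hu)$-central and monochromatic in the
original one. All logarithms are natural unless a base is shown.

We begin with a standard fact about residues.

\begin{lemma}\label{lem:residues}
Let $p\ge1$ be an integer, and let $F$ be a finite set of positive
integers. Suppose that, for each prime $q\mid p$, at least $p-1$ elements
of $F$ are not divisible by $q$. Then $\FS(F)$ meets every residue class
modulo $p$.
\end{lemma}

\begin{proof}
Let $Y$ be the image of $\FS(F)$ in $\Z/p\Z$, and suppose that $Y$ is not
the whole group. The translations preserving $Y$ form a proper subgroup,
which lies in $q\Z/p\Z$ for some prime $q\mid p$. Choose distinct
$f_1,\ldots,f_{p-1}\in F$ not divisible by $q$, and let $Y_i$ be the
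image of $\FS(\{f_1,\ldots,f_i\})$. If $Y_i=Y_{i-1}$, then translation by
$f_i$ preserves $Y_i$ and hence preserves $Y$, which is impossible.
Thus $|Y_{p-1}|\ge p$, a contradiction.
\end{proof}

There are two ways to enlarge a central set. The first is the usual
interval extension, as in Graham \cite[Lemma~1]{Graham}.

\begin{lemma}\label{lem:operations}
Let $g$ and $p$ be positive integers.
\begin{enumerate}
\item[(a)] If $E$ is $(g,u)$-central and $b\notin E$ is a positive
multiple of $g$ with $b\le\sigma(E)-2u$, then $E\cup\{b\}$ is
$(g,u)$-central.
\item[(b)] Suppose that $p\in\Gamma$ and that $E$ is $(pg,u)$-central.
Let $U\subseteq\bigcup_{q\mid p}gS_q$ contain at least $P$ elements of
$gS_q$ for each prime $q\mid p$. Then $U\cap E=\varnothing$, and there is
$F\subseteq U$ with $|F|\le P^2$ such that $E\cup F$ is
$(g,u+\sigma(F))$-central.
\end{enumerate}
\end{lemma}

\begin{proof}
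In (a), the interval $[u,\sigma(E)-u]$ and its translate by $b$ together
cover $[u,\sigma(E)+b-u]$.

In (b), no element of $U$ is divisible by $pg$, so $U$ is disjoint from
$E$. Form $F$ by choosing $p-1$ elements of $U\cap gS_q$ for each prime
$q\mid p$. Let $z$ be a multiple of $g$ in $[u+\sigma(F),\sigma(E)-u]$.
Lemma~\ref{lem:residues}, applied to $\{f/g:f\in F\}$, gives
$z'\in\FS(F)$ with $z'\equiv z\pmod{pg}$. Then $z-z'$ is a multiple of
$pg$ in $[u,\sigma(E)-u]$, so it lies in $\FS(E)$.
\end{proof}

For $\lambda\ge1$, a \emph{$\lambda$-seed with step $g$} is a
$(g,u)$-central set $E\subseteq S$ such that
\[
 g\in S,\qquad \sigma(E)\ge\lambda g,\qquad u\le\sigma(E)/4.
\]
Seeds exist for any number of colors, although we cannot prescribe their
steps.

\begin{proposition}\label{prop:seed}
Suppose that $\tau(S)\ge2$. For all $m\ge1$ and $\lambda\ge1$ there is $T$
such that every $m$-coloring of $S\cap[1,T]$ has a monochromatic
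$\lambda$-seed $E$ with $\sigma(E)\le T$.
\end{proposition}

The next theorem allows one color fewer than Theorem~\ref{thm:main}.
In return, it places a central interval at a prescribed scale and
tolerates uncolored elements.

\begin{theorem}[replacement]\label{thm:replace}
Let $m\ge0$, $K\ge1$ and $0<\eta<1$, and suppose that $\tau(S)\ge m+2$.
There is $C\ge1$ such that the following holds for all sufficiently large
real $v$. If the uncolored elements in a partial $m$-coloring of
$S\cap[1,Cv/\log v]$ have sum at most $Kv$, then there is a monochromatic
$(1,u)$-central set $E$ with
\[
 u\le\eta v\qquad\text{and}\qquad\sigma(E)\ge v.
\]
The constant $C$ and the threshold for $v$ depend only on
$\Gamma,m,K,\eta$.
\end{theorem}

We assume these two results for the rest of the section.

\begin{lemma}\label{lem:continue}
Let $r\ge1$ and $\tau(S)\ge r+1$, and color all but finitely many elements
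of $S$ with $r$ colors. For each $0<\eta\le1/8$ there is $\lambda$ with the
following property. If $E_0$ is a monochromatic $\lambda$-seed with step
$g$ and margin $u_0$, then there are monochromatic $(g,u_j)$-central sets
$E_j$, for $j\ge1$, such that
\[
 \sigma(E_j)>\sigma(E_{j-1})
 \qquad\text{and}\qquad
 u_j\le\max\{u_0,\eta\,\sigma(E_{j-1})\}.
\]
\end{lemma}

\begin{proof}
The displayed inequalities imply that each $E_j$ is again a
$\lambda$-seed. Suppose that $E_{j-1}$ has been constructed. Let $c$ be its
color and put $t=\sigma(E_{j-1})$. Its width is at least $t/2$.
If some element of $gS\cap[1,t/2]$ has color $c$ and is not in $E_{j-1}$,
adjoin it. By Lemma~\ref{lem:operations}(a), we may take $u_j=u_{j-1}$.

Otherwise, the elements of color $c$ in $gS\cap[1,t/2]$ have sum at most
$t$. Erase their color. We take $\lambda$ larger than the sum of the
originally uncolored elements, so the uncolored elements of
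$gS\cap[1,t/2]$ now have sum at most $2t$. Rescale by $g$, and apply
Theorem~\ref{thm:replace} with $m=r-1$, $K=1$, $v=2t/g$, and with $\eta/2$
in place of $\eta$. Since $v\ge2\lambda$, a large enough $\lambda$ ensures
that $v$ exceeds the threshold and that $Cv/\log v\le v/4=t/(2g)$.
Scaling back gives $E_j$ with $\sigma(E_j)\ge2t$ and $u_j\le\eta t$.
\end{proof}

For a given coloring, call $g\in S$ \emph{attained} if there are
monochromatic $(g,u)$-central sets $E$ with $u\le\sigma(E)/8$ and with
$\sigma(E)$ arbitrarily large.

\begin{proposition}\label{prop:one}
Let $r\ge1$ and $\tau(S)\ge r+1$. If all but finitely many elements of $S$
are colored with $r$ colors, then $1$ is attained.
\end{proposition}

\begin{proof}
We use induction on $r$. Take $\lambda$ from Lemma~\ref{lem:continue} with
$\eta=1/8$. That lemma shows that the step of any monochromatic
$\lambda$-seed is attained. Such a seed exists: rescale by an element of
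$S$ larger than all uncolored elements and apply
Proposition~\ref{prop:seed}.

Let $g$ be the least attained element, and suppose that $g>1$. Write
$g=ph$ with $p\in\Gamma$ and $h\in S$. There is a color $c$ that contains
$(g,u)$-central sets $E$ with $u\le\sigma(E)/8$ and arbitrarily large sum.

Suppose first that $hS_q$ has infinitely many elements of color $c$ for
each prime $q\mid p$. Fix a finite set $U$ of these elements as in
Lemma~\ref{lem:operations}(b). That lemma enlarges $E$ to a central set
of color $c$ with step $h$ and margin at most $\sigma(E)/8+\sigma(U)$.
When $\sigma(E)$ is large, this is a $\lambda$-seed. Hence $h$ is attained.

Suppose instead that $hS_q$ has only finitely many elements of color $c$
for some prime $q\mid p$. By \eqref{eq:tau}, we have $\tau(S_q)\ge r$, so
$S_q$ is infinite. This forces $r\ge2$. Erasing $c$ and rescaling by $h$
gives a coloring of all but finitely many elements of $S_q$ with $r-1$
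colors. By induction, $1$ is attained for this coloring, and so $h$ is
attained for the original one.

Both cases contradict the choice of $g$.
\end{proof}

\begin{proof}[Sufficiency in Theorem~\ref{thm:main}]
Any set $A$ of integers greater than one with $\tau(A)\ge r+1$ has a
finite subset $\Gamma$ with $\tau(\Gamma)\ge r+1$. For $r=0$, one element
suffices. For $r\ge1$, choose $a\in A$. For each prime $q\mid a$, induction
gives a finite set $\Gamma_q\subseteq A$ of nonmultiples of $q$ with
$\tau(\Gamma_q)\ge r$. Let $\Gamma$ consist of $a$ and all these sets.
A cover of $\Gamma$ contains some $q\mid a$ and at least $r$ other primes.

Now let $A$ be as in the theorem, and let $S\subseteq A\cup\{1\}$ be
generated by such a set $\Gamma$. All but finitely many elements of $S$
are colored. Put $\eta=1/(8K)$. By Proposition~\ref{prop:one}, we can
apply Lemma~\ref{lem:continue} with $g=1$. For large $N$, let $j$ be the
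least index with $\sigma(E_j)\ge2KN$. Then $j\ge1$ and
\[
 u_j\le\max\{u_0,2\eta KN\}\le N,\qquad \sigma(E_j)-u_j\ge KN.
\]
Thus $\FS(E_j)$ contains every integer in $[N,KN]$.
\end{proof}

\section{The obstructions}\label{sec:obstructions}

\begin{proof}[Necessity in Theorem~\ref{thm:main}]
Suppose that $q_1,\ldots,q_r$ cover $A$. Give $a\in A$ the least color $i$
for which $q_i\mid a$. Every sum of color $i$ is divisible by $q_i$, so no
integer congruent to $-1$ modulo $q_1\cdots q_r$ is a monochromatic sum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:birch}]
A prime divides at most one $p_i$. If $k\ge r+1$, Theorem~\ref{thm:main}
therefore applies to the displayed set with $1$ removed. If $k\le r$,
cover the set by $r$ distinct primes. Since $r\ge2$, we may assume that
$q_1$ is odd. Use the coloring in the preceding proof, and give the
element $1$ the first color. Sums of that color are congruent to $0$ or
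$1$ modulo $q_1$, so the same residue class is missed.
\end{proof}

The color in Theorem~\ref{thm:main} must be allowed to vary with $N$.
Divide any infinite set into consecutive finite blocks, each ending in an
element greater than one plus the sum of all earlier blocks, and color the
blocks alternately. One plus the sum of the first $j$ blocks is not
represented in the color of block $j$, so neither class is complete.

The covering condition also limits how sparse the semigroup can be.
We write $\nu_q(a)$ for the exponent of a prime $q$ in $a$.

\begin{lemma}\label{lem:rank}
If $\tau(S)\ge k$, there are generators $s_1,\ldots,s_k$ and primes
$q_1,\ldots,q_k$ such that $q_i\mid s_i$ and $q_i\nmid s_j$ for $j>i$.
If $\tau(S)\ge2$ and $x\ge1$, then $S\cap(x/P,x]$ has at least
$\log x/\log P$ elements, and consequently
\begin{equation}\label{eq:total}
 \sigma(S\cap[1,x])\ge\frac{x\log x}{P\log P}.
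\end{equation}
\end{lemma}

\begin{proof}
For $i\le k$, the primes $q_1,\ldots,q_{i-1}$ do not cover $\Gamma$.
Choose a generator $s_i$ divisible by none of them and a prime
$q_i\mid s_i$. For the second assertion, take each $i\ge0$ with
$s_1^i\le x$ and the largest $j$ with $s_1^is_2^j\le x$. These products lie
in $(x/P,x]$ and have different values of $\nu_{q_1}$.
\end{proof}

The values of $\nu_{q_1},\ldots,\nu_{q_k}$ successively determine the
exponents in $s_1^{e_1}\cdots s_k^{e_k}$. Hence every $r$-Ramsey complete
semigroup of integers greater than one has at least a constant times
$\log^{r+1}x$ elements up to $x$, for large $x$. The semigroup generated
by $r+1$ distinct primes has this order of growth.

\section{Central intervals from syndetic color classes}\label{sec:seeds}

We now prove Proposition~\ref{prop:seed}. This is the only part of the
argument that uses outside results, and it uses the following two.
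As usual, $\|\theta\|$ denotes the distance from $\theta$ to $\Z$.

\begin{lemma}[Bergelson and Simmons {\cite[Theorem~2.1]{BS}}]\label{lem:BS}
Let a set $A$ of positive integers be partitioned into infinite sets
$B_1,B_2,B_3,H$. Suppose that
\begin{enumerate}
\item[(i)] for $i=1,2,3$, the quantity $b-\sigma(B_i\cap[1,b))$ is bounded
above for $b\in B_i$;
\item[(ii)] $\sum_{b\in H}\|b\theta\|=\infty$ for every irrational $\theta$;
\item[(iii)] $\FS(H)$ meets every residue class modulo every positive
integer.
\end{enumerate}
Then $A$ is complete.
\end{lemma}

\begin{lemma}[Geneson {\cite[Theorem~2]{Geneson}}]\label{lem:central}
Let $b_1<b_2<\cdots$ be positive integers whose subset sums include all
integers $z\ge u$, where $u$ is a positive integer. If
$b_1+\dots+b_n-b_{n+1}\to\infty$, then $\{b_1,\ldots,b_n\}$ is
$(1,u)$-central for all large $n$.
\end{lemma}

Call $B\subseteq S$ \emph{syndetic} if there is a finite set
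$F\subseteq S$ such that $aF\cap B\ne\varnothing$ for every $a\in S$.

\begin{lemma}\label{lem:syndetic}
If $\tau(S)\ge2$, then every syndetic subset $B$ of $S$ contains a
$\lambda$-seed for every $\lambda\ge1$.
\end{lemma}

\begin{proof}
Let $F$ be as in the definition, and let $D$ be the product of its
elements.

We first choose the step. Write $\Gamma=\{s_1,\ldots,s_k\}$, and mark a
vector $e\in\Z_{\ge0}^k$ if $\prod s_i^{e_i}\in B$. Since $B$ is syndetic,
there is an integer $d$ such that each cube $e+[0,d)^k$ contains a marked
vector. The box $[0,nd)^k$ thus contains at least $n^k$ marked vectors.
On each line parallel to a coordinate axis, discard the last $D$ marked
vectors in the box, or all of them if there are fewer. At most
$kD(nd)^{k-1}$ vectors are discarded, so one survives when $n$ is large.
It gives an element $g\in S$ such that
\[
 A=\{a\in S:ga\in B\}
\]
contains at least $D$ powers of each generator. Let $H_0\subseteq A$ be a
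finite set containing $D$ powers of each generator. The set $A$ is also
syndetic with respect to $F$. For $s\in\Gamma$ and $n\ge0$, choose
$f_{s,n}\in F$ with $s^nf_{s,n}\in A$, and put
\[
 H=H_0\cup\{s^nf_{s,n}:s\in\Gamma,\ n\ge0\}.
\]
We check the hypotheses of Lemma~\ref{lem:BS}.

Put $\rho=PD$. Each element of $S\cap(x,Px]$ can be multiplied by an
element of $F$ to give an element of $A\cap(x,\rho x]$, and each product
arises at most $|F|$ times. By Lemma~\ref{lem:rank},
$|A\cap(x,\rho x]|\to\infty$. On the other hand, $|H\cap(x,\rho x]|$ is
bounded. Distribute the elements of $A\setminus H$, in increasing order,
cyclically among $B_1,B_2,B_3$. Then $|B_i\cap(x,\rho x]|\to\infty$ for
each $i$. In any set with this property, the sum of the elements below a
member $b$, divided by $b$, tends to infinity. This gives (i), and it
also shows that the prefix slack of $A$ tends to infinity.

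Let $\theta$ be irrational and fix $s\in\Gamma$. If
$0<\|\alpha\|<1/(2s)$, then $\|s\alpha\|=s\|\alpha\|$. Hence
$\|s^nD\theta\|\ge1/(2s)$ for infinitely many $n$. Since $f_{s,n}$ divides
$D$, we have $\|s^nf_{s,n}\theta\|\ge1/(2sD)$ for these $n$. This gives (ii).

For (iii), fix a modulus $M$. The residue classes containing infinitely
many elements of $H$ generate a subgroup $h\Z/M\Z$, where $h\mid M$.
Every element of this subgroup is represented by $\FS(H\setminus H_0)$,
and all but finitely many elements of $H$ are divisible by $h$.
Since $\tau(S)\ge2$, for each prime $q$ there is a generator $s$ with
$q\nmid s$. The infinitely many elements $s^nf_{s,n}$ show that
$\nu_q(h)\le\nu_q(D)$. Thus $h\mid D$. Moreover, $H_0$ has at least $D$
nonmultiples of each prime, so $\FS(H_0)$ meets every class modulo $h$ by
Lemma~\ref{lem:residues}. Therefore $\FS(H)$ meets every class modulo $M$.

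It follows that $A$ is complete. By Lemma~\ref{lem:central}, there is a
fixed $u$ such that every sufficiently long initial segment $E$ of $A$ is
$(1,u)$-central. Once $\sigma(E)\ge\max\{\lambda,4u\}$, the set
$gE\subseteq B$ is a $\lambda$-seed.
\end{proof}

The passage from an arbitrary coloring to a syndetic class is a
compactness form of Brown's lemma \cite{Brown}.

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
Suppose that no $T$ works. Taking a pointwise limit along a subsequence of
counterexamples gives an $m$-coloring of $S$ with no monochromatic
$\lambda$-seed. The family of all such colorings is closed under
rescaling, and it is closed under pointwise limits because seeds are
finite. Choose a member $\chi$ that uses as few colors as possible, and
let $B$ be one of its nonempty color classes.

By Lemma~\ref{lem:syndetic}, the set $B$ is not syndetic. For each $n$
there is therefore $a_n\in S$ such that $a_n(S\cap[1,n])$ is disjoint from
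$B$. A subsequential limit of the colorings $b\mapsto\chi(a_nb)$ belongs to
the family. It uses only colors used by $\chi$ and omits the color of $B$,
contrary to the choice of $\chi$.
\end{proof}

\section{Central intervals after the loss of a color}\label{sec:replace}

It remains to prove Theorem~\ref{thm:replace}. We first locate a part of
$S$ with few uncolored elements. Starting from a seed there, we build a
long central interval under a stronger restriction on the uncolored set.
We then use that result to treat the restriction in the theorem.

\subsection{Avoiding the uncolored elements}

\begin{lemma}\label{lem:anchor}
Suppose that $\tau(S)\ge3$. There is $C_0\ge1$, depending only on $\Gamma$,
with the following property. Let $x\ge3$ and $\sqrt x\le z\le x$, and let
$X$ be a set of positive integers at most $x$. Then there is
$a\in S\cap(z/P,z]$ such that, for every $R\ge e$, the quantity
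\[
 \mu_a(R)=\sigma\bigl(\{b\in X:\gcd(a,b)\ge x/R\}\bigr)
\]
satisfies
\[
 \mu_a(R)\le C_0\,\sigma(X)\min\Bigl\{1,\frac{\log R}{\log x}\Bigr\}^{3/2}.
\]
\end{lemma}

\begin{proof}
Put $L=\log x$, and take $s_1,s_2,s_3$ and $q_1,q_2$ from
Lemma~\ref{lem:rank}. For each pair of integers
$0\le i,j\le\log z/(2\log P)$, form the \emph{candidate}
$a=s_1^is_2^js_3^l$, where $l$ is largest subject to $a\le z$. Every
candidate lies in $(z/P,z]$, and the pair $(\nu_{q_1}(a),\nu_{q_2}(a))$
determines $(i,j)$. There are thus at least $(L/(4\log P))^2$ candidates.

Fix $b\in X$. If $\gcd(a,b)\ge x/R$, then $a/\gcd(a,b)$ and $b/\gcd(a,b)$
are at most $R$, so $|\nu_q(a)-\nu_q(b)|\le\log_2R$ for every prime $q$.
This holds for at most $(2\log_2R+1)^2\le16\log^2R$ candidates. The mean of
$\mu_a(R)$ over the candidates is therefore at most
$256(\log P)^2\sigma(X)(\log R/L)^2$.

Let $t$ range over the powers of two in $[1,2L]$, and define
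\[
 \Phi(a)=\sum_t(L/t)^{3/2}\mu_a(e^t).
\]
Since $\sum_t(t/L)^{1/2}\le5$, some candidate has
$\Phi(a)\le1280(\log P)^2\sigma(X)$. For $e\le R\le x$, choose $t$ with
$\log R\le t<2\log R$. Then
\[
 \mu_a(R)\le\mu_a(e^t)\le\Phi(a)(2\log R/L)^{3/2}.
\]
For $R>x$, the bound $\mu_a(R)\le\sigma(X)$ suffices.
\end{proof}

\subsection{A long central interval}

A \emph{chain} from $g_0\in S$ is a sequence $g_0,g_1,\ldots,g_n=1$ in $S$
such that $p_i=g_{i-1}/g_i$ is a generator for each $i$. Every element of
$S$ has a chain, and $n\le\log_2g_0$.

\begin{proposition}\label{prop:long}
Let $m\ge0$ and $\tau(S)\ge m+2$. There are constants $0<\epsilon\le1$,
$C_1\ge1$ and $x_1$, depending only on $\Gamma$ and $m$, such that the
following holds for all real $x\ge x_1$. If the uncolored elements in a
partial $m$-coloring of $S\cap[1,x]$ have sum at most $\epsilon x\log x$,
then there is a monochromatic $(1,u)$-central set $E$ with
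\[
 u\le C_1x\log x\qquad\text{and}\qquad\sigma(E)\ge\epsilon x\log^2x.
\]
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$, inequality \eqref{eq:total} shows that
the hypothesis cannot hold when $\epsilon$ is small.

Let $m\ge1$. The assertion is preserved when $\epsilon$ decreases or
$C_1,x_1$ increase. By \eqref{eq:tau}, we may therefore choose constants
$\epsilon',C',x'$ for which it holds with $m-1$ colors for every $S_q$,
where $q$ ranges over the primes dividing a generator. Choose $\lambda$
such that
\begin{equation}\label{eq:lambda}
 \frac{\lambda}{4P^2}\ge x',\qquad
 \epsilon'\log\frac{\lambda}{4P^2}\ge\max\{4C',8P^2\},
\end{equation}
and take $T\ge\lambda$ from Proposition~\ref{prop:seed}. Put
\[
 C_1=\max\{C',2P^2\},\qquad
 \delta=\min\Bigl\{\frac{\epsilon'}{8\log P},\frac1{\log^2T}\Bigr\}.
\]
We take $\epsilon$ small and $x_1$ large in terms of these constants.

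\medskip\noindent\emph{The initial set.}
Let $X$ be the uncolored set, and choose $a$ by Lemma~\ref{lem:anchor} with
$z=x/T$. Then
\begin{equation}\label{eq:mu}
 \mu_a(R)\le C_0\epsilon x\log R\qquad(R\ge e).
\end{equation}
Every multiple of $a$ in $X$ is counted by $\mu_a(TP)$. For small
$\epsilon$, this quantity is less than $x/(TP)<a$, so there is no such
multiple. Rescaling by $a$ thus colors all of $S\cap[1,T]$.
Proposition~\ref{prop:seed} gives a monochromatic $(g_0,u_0)$-central set
$E_0$, where $g_0=ah$ for some $h\in S\cap[1,T]$, such that
\[
 \lambda g_0\le\sigma(E_0)\le aT\le x,\qquad u_0\le\sigma(E_0)/4.
\]
Put $y=\sigma(E_0)/(4P^2)$. Then $y/g_0\ge\lambda/(4P^2)$ and
$x/(TP)\le y\le x$.

Take a chain $g_0,\ldots,g_n$, and put $\ell_i=\log(y/g_i)$. We have
$\ell_0\le\log T$ and $\log2\le\ell_i-\ell_{i-1}\le\log P$. By
\eqref{eq:lambda}, every $i$ satisfies
\begin{equation}\label{eq:ell}
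 y/g_i\ge x',\qquad \epsilon'\ell_i\ge\max\{4C',8P^2\}.
\end{equation}
Since $g_i\mid ah$, each multiple $b$ of $g_i$ has $\gcd(a,b)\ge g_i/T$.
Apply \eqref{eq:mu} with $R=xT/g_i\le T^2Pe^{\ell_i}$. For small $\epsilon$,
it gives
\begin{equation}\label{eq:local}
 \sigma(X\cap g_i\Z)\le C_0\epsilon TPy\bigl(\ell_i+\log(T^2P)\bigr)
 \le\frac{\epsilon'}2y\ell_i\qquad(0\le i\le n).
\end{equation}

We will construct monochromatic $(g_i,u_i)$-central sets $E_i$ whose
margins $u_i$ and widths $w_i$ satisfy
\begin{equation}\label{eq:invariant}
 u_i\le C_1y\ell_i,\qquad w_i\ge\max\{2P^2y,\ \delta y\ell_i^2\}.
\end{equation}
This holds for $i=0$, because $u_0\le P^2y$, $w_0\ge2P^2y$ and
$\delta\ell_0^2\le1$. Suppose that $E_{i-1}$ has been constructed, and let
$c$ be its color. For each prime $q\mid p_i$, let $U_q$ be the set of
elements of color $c$ in $g_iS_q\cap[1,y]$.

\medskip\noindent\emph{If some $U_q$ is small, we change color.}
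Suppose that $\sigma(U_q)\le\epsilon'y\ell_i/2$ for some $q$. Erase the
color of $U_q$ and rescale by $g_i$. By \eqref{eq:local}, this gives a
partial $(m-1)$-coloring of $S_q\cap[1,y/g_i]$ whose uncolored elements
have sum at most $\epsilon'(y/g_i)\ell_i$. The induction hypothesis, scaled
back, gives a monochromatic $(g_i,u_i)$-central set $E_i$ with
\[
 u_i\le C'y\ell_i,\qquad\sigma(E_i)\ge\epsilon'y\ell_i^2.
\]
By \eqref{eq:ell}, its width is at least $\epsilon'y\ell_i^2/2$, and
\eqref{eq:invariant} follows.

\medskip\noindent\emph{If every $U_q$ is large, we keep the color.}
Now $\sigma(U_q)>\epsilon'y\ell_i/2\ge Py$ for every prime $q\mid p_i$, so
each $U_q$ has at least $P$ elements. Let $U$ be their union.
Lemma~\ref{lem:operations}(b) gives $F\subseteq U$ with $\sigma(F)\le P^2y$
such that $E_{i-1}\cup F$ is $(g_i,u_i)$-central, where
$u_i=u_{i-1}+\sigma(F)$. Its width is $w_{i-1}-\sigma(F)\ge y$.
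Lemma~\ref{lem:operations}(a) therefore allows us to adjoin the other
elements of $U$ one at a time. For $E_i=E_{i-1}\cup U$, we obtain
\[
 u_i\le C_1y\ell_{i-1}+P^2y\le C_1y\ell_i
\]
and, by \eqref{eq:ell},
\[
 w_i=w_{i-1}+\sigma(U)-2\sigma(F)\ge w_{i-1}+\frac{\epsilon'}4y\ell_i.
\]
Since $\delta(\ell_i^2-\ell_{i-1}^2)\le2\delta\ell_i\log P
\le\epsilon'\ell_i/4$, we again have \eqref{eq:invariant}.

\medskip
At the end of the chain, $g_n=1$ and
$\frac12\log x\le\ell_n\le\log x$ for large $x$. Thus
$u_n\le C_1x\log x$ and $\sigma(E_n)\ge\delta x\log^2x/(4TP)$. Requiring
also that $\epsilon\le\delta/(4TP)$ finishes the induction.
\end{proof}

\subsection{A small margin at a prescribed scale}

A single application of Proposition~\ref{prop:long} does not give
Theorem~\ref{thm:replace}. To tolerate an uncolored sum of $Kv$, we would
need $x\log x\ge Kv/\epsilon$, and then the margin could exceed $v$.
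However, the uncolored elements can obstruct only a bounded number of
positions in a chain. We use larger elements at those positions and
smaller elements at all the others.

\begin{proof}[Proof of Theorem~\ref{thm:replace}]
We use induction on $m$, and write $L=\log v$. For $m=0$, take
$C=4KP\log P$. By \eqref{eq:total}, the hypothesis cannot hold for large $v$.

Let $m\ge1$, and let $q$ range over the primes dividing a generator.
Choose $\epsilon,C_1,x_1$ so that Proposition~\ref{prop:long} holds for $S$
with $m$ colors and for every $S_q$ with $m-1$ colors. By induction, there
is $C'\ge1$ such that the present theorem holds for every $S_q$ with
parameters $m-1$, $K+1$ and $\eta/2$. Choose $\theta$, and then
$0<\beta<1/4$, such that
\[
 \theta=\frac{\eta}{8(C_1+P^2)},\qquad
 C_0K(4\beta)^{3/2}\le\epsilon\theta\beta.
\]
Put
\[
 C=C'/\beta,\qquad x=\theta v/L,\qquad y=Cv/L.
\]
Thus $x\le y$, and $L/2\le\log x\le L$ for large $v$. We are given a partial
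$m$-coloring of $S\cap[1,y]$ whose uncolored set $X$ has $\sigma(X)\le Kv$.

We record how Proposition~\ref{prop:long} will be applied. Let $g\in S$
satisfy $x/g\ge e^{\beta L}$. Consider either a partial $m$-coloring of
$gS\cap[1,x]$ or a partial $(m-1)$-coloring of $gS_q\cap[1,x]$, and suppose
that its uncolored elements have sum at most $\epsilon\theta\beta v$.
Since $\epsilon\theta\beta v\le\epsilon x\log(x/g)$, the proposition applies
after rescaling by $g$. For large $v$, it gives a monochromatic
$(g,u)$-central set $E$ with
\begin{equation}\label{eq:restart}
 u\le C_1xL\le\frac{\eta v}2,\qquad
 \sigma(E)\ge\epsilon x(\beta L)^2=\epsilon\theta\beta^2vL\ge v.
\end{equation}

\medskip\noindent\emph{The initial set.}
Apply Lemma~\ref{lem:anchor} to $X\cap[1,x]$ with
$z=xe^{-\beta L}\ge\sqrt x$, and call the resulting element $g_0$. For large
$v$, we have $\beta L\le\log(x/g_0)\le2\beta L$. Taking $R=x/g_0$ shows that
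the multiples of $g_0$ in $X\cap[1,x]$ have sum at most
\[
 C_0Kv(4\beta)^{3/2}\le\epsilon\theta\beta v.
\]
By \eqref{eq:restart}, there is a monochromatic $(g_0,u_0)$-central set
$E_0$ with $u_0\le\eta v/2$ and $\sigma(E_0)\ge v$.

Take a chain $g_0,\ldots,g_n$, so that $n\le2L$. The sets
\[
 W_i=g_i\Z\setminus g_{i-1}\Z\qquad(1\le i\le n)
\]
are pairwise disjoint, and $g_iS_q\subseteq W_i$ whenever $q\mid p_i$. Call
$i$ \emph{heavy} if $\sigma(X\cap W_i)>\epsilon\theta\beta v/2$, and
\emph{light} otherwise. There are at most $2K/(\epsilon\theta\beta)$ heavy
indices. Put $y_i=x$ for light $i$ and $y_i=y$ for heavy $i$.

We construct monochromatic $(g_i,u_i)$-central sets $E_i$ with
$\sigma(E_i)\ge v$. Suppose that $E_{i-1}$ has color $c$. For each prime
$q\mid p_i$, let $U_q$ be the set of elements of color $c$ in
$g_iS_q\cap[1,y_i]$.

\medskip\noindent\emph{Keeping the color.}
If every $U_q$ has at least $P$ elements, Lemma~\ref{lem:operations}(b)
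enlarges $E_{i-1}$ to a $(g_i,u_i)$-central set $E_i$ of color $c$ with
\[
 u_i\le u_{i-1}+P^2y_i.
\]

\medskip\noindent\emph{Changing the color.}
Otherwise, choose $q$ with $|U_q|<P$ and erase the color of $U_q$. This
leaves a partial $(m-1)$-coloring of $g_iS_q\cap[1,y_i]$.

If $i$ is light, its uncolored elements have sum at most
$\epsilon\theta\beta v/2+Px\le\epsilon\theta\beta v$, for large $v$.
Then \eqref{eq:restart} gives $E_i$ with $u_i\le\eta v/2$ and
$\sigma(E_i)\ge v$.

If $i$ is heavy, its uncolored elements have sum at most
$Kv+Py\le(K+1)v$, for large $v$. Put $v_i=v/g_i$. Then
$v_i\ge e^{\beta L}$ and
\[
 \frac{C'v_i}{\log v_i}\le\frac{C'v_i}{\beta L}=\frac y{g_i}.
\]
After rescaling by $g_i$, the induction hypothesis therefore applies to
$S_q$ at scale $v_i$. Scaling back, we again obtain $E_i$ with
$u_i\le\eta v/2$ and $\sigma(E_i)\ge v$.

\medskip
The margin is thus at most $\eta v/2$ initially and after each change of
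color. Adding the later increases gives
\[
 u_n\le\frac{\eta v}2+P^2\sum_{i=1}^ny_i
 \le\frac{\eta v}2+2P^2\theta v+\frac{2KP^2C}{\epsilon\theta\beta}\cdot\frac vL.
\]
The middle term is at most $\eta v/4$ by the choice of $\theta$, and the last
term is at most $\eta v/4$ for large $v$. Since $g_n=1$, the set $E_n$ has the
required properties. This establishes Theorem~\ref{thm:replace}, and with
it Theorem~\ref{thm:main}.
\end{proof}

\section*{Declaration of generative AI}
The arguments and the text of this article were produced by Claude, an AI
system made by Anthropic. They have not been independently refereed.

\end{document}
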